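# A short proof of the Babson–Kozlov theorem on nerves of quotient categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a group $G$ act on a small category $K$. Babson and Kozlov characterized, for each $t\ge2$, when the canonical surjection $\Delta(K)/G\to\Delta(K/G)$ is injective on the $t$-skeleton. Their proof rests on an explicit construction of $K/G$ from zigzags of factorizations. We give a proof that uses no description of $K/G$. Sets of arrows of $K$ always form a category, and their condition makes $x\mapsto Gx$ a functor into it. The universal property of $K/G$ then gives the result.

## 1. The theorem

Let $K$ be any small category, and let $G$ be any group acting on $K$ by automorphisms. We compose from left to right, so $xy$ means "$x$, then $y$". An *$n$-chain* is a sequence $(x_1,\dots,x_n)$ of consecutively composable arrows, with identities allowed. The nerve $\Delta(K)$ has the objects as vertices and the $n$-chains as $n$-simplices. The simplices of $\Delta(K)/G$ are their orbits.

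A functor $F$ from $K$ to a small category is *invariant* if $F\circ g=F$ for all $g\in G$. The quotient $K/G$ is the colimit of the action in $\mathbf{Cat}$. This means that there is an invariant functor $q\colon K\to K/G$ through which every invariant functor factors uniquely. The canonical map is

$$
\lambda\colon\Delta(K)/G\longrightarrow\Delta(K/G),\qquad G(x_1,\dots,x_n)\longmapsto(qx_1,\dots,qx_n).
$$

For $t\ge2$, consider the following condition.

> **$(\mathrm C_t)$** If $(x_1,\dots,x_{t-1},y)$ and $(x_1,\dots,x_{t-1},z)$ are chains and $Gy=Gz$, then some $g\in G$ fixes $x_1,\dots,x_{t-1}$ and sends $y$ to $z$.

**Theorem** (Babson–Kozlov [1, Theorem 3.4 and Proposition 3.1]).

**(a)** *For each $t\ge2$, condition $(\mathrm C_t)$ holds if and only if $\lambda$ is injective on the $t$-skeleton, that is, in all degrees $n\le t$.*

**(b)** *The map $\lambda$ is always surjective.*

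*In particular, $\lambda$ is an isomorphism if and only if $(\mathrm C_t)$ holds for all $t\ge2$.*

## 2. Previous work and what is new

The simplest earlier proof of the full theorem that I know is the original one in [1], which also appears in [2, Chapter 5]. It has four stages.

1. **Define a relation on arrows.** Relate $x$ and $y$ if they have factorizations $x=x_1\cdots x_k$ and $y=y_1\cdots y_k$ with $Gx_i=Gy_i$ for all $i$. This relation need not be transitive, so take its transitive closure.
2. **Identify the quotient.** Show that the equivalence classes form a category, and that this category is $K/G$. This verification is left to the reader in [1, §2.2]. It needs an argument, because the intermediate arrows in a zigzag from $x$ to $x'$ need not be composable with the same arrows as $x$.
3. **Treat the 1-skeleton.** Introduce an auxiliary Condition (R), and prove that it holds exactly when the classes are orbits [1, Proposition 3.3].
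4. **Treat chains.** Use this to restate injectivity in terms of orbits of chains, and compare the result with $(\mathrm C_t)$ by induction on $t$.

Both directions of (a), and also (b), depend there on stages 1 and 2. A version of the theorem for acyclic categories appears in Kozlov's book [3, Theorem 14.14]. Lehmann [4, §2.3] writes out the zigzag description and repeats the proof of surjectivity from it.

**What is new is the proof, which eliminates stages 1–3.** It needs no relation on arrows, transitive closure or auxiliary condition. It never defines a composition by choosing representatives, so there is no well-definedness to check. These stages are replaced by the functor in Step 2 below. The argument uses only the definitions in Section 1 and cites no lemma.

Two elementary moves are retained from [1]: aligning two chains one arrow at a time, which is the idea of stage 4, and translating arrows until they compose. The product of sets of arrows is the classical product of subsets of a group or semigroup. A closely related many-object version is Rosenthal's free quantaloid [5].

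## 3. The proof

### Proof of (a)

The two chains in $(\mathrm C_t)$ have the same image under $q$, since $q$ is invariant. If $\lambda$ is injective in degree $t$, they therefore lie in one orbit. This is $(\mathrm C_t)$.

Conversely, assume $(\mathrm C_t)$.

**Step 1.** *If $1\le n\le t$, then chains $(x_1,\dots,x_n)$ and $(y_1,\dots,y_n)$ with $Gx_i=Gy_i$ for all $i$ lie in one orbit.*

Translate the first chain so that $x_1=y_1$. Suppose that the chains agree before position $i$, where $2\le i\le n$. Apply $(\mathrm C_t)$ to their first $i$ entries, preceded by $t-i$ identities. This gives a translate of the first chain that agrees with the second through position $i$. Repeat until $i=n$.

**Step 2.** *If $qx=qy$, for two arrows or two objects of $K$, then $Gx=Gy$.*

Define a small category $\mathcal P$ as follows. Its objects are the sets of objects of $K$. An arrow $U\to V$ is any set of arrows of $K$ with sources in $U$ and targets in $V$. The identity of $U$ is $\{1_u:u\in U\}$, and composition is

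$$
AB=\{xy : x\in A,\ y\in B,\ xy\text{ is defined}\}.
$$

This is associative because composition in $K$ is.

Send each object and each arrow of $K$ to its orbit. This assignment preserves sources, targets and identities. If $xy$ is defined, then by Step 1 with $n=2$, the composable pairs in $Gx\times Gy$ are exactly the pairs $(gx,gy)$ with $g\in G$. Hence

$$
(Gx)(Gy)=G(xy).
$$

So $x\mapsto Gx$ is a functor $K\to\mathcal P$. It is invariant, and therefore factors through $q$. This proves Step 2.

Now two chains of length $n\le t$ with the same image under $q$ have entries in the same orbits by Step 2, so they lie in one orbit by Step 1. Degree $0$ is covered by Step 2 for objects. ∎

### Proof of (b)

Form the category whose objects are the orbits of objects of $K$, with exactly one arrow from each object to each object. The assignment $a\mapsto Ga$ is an invariant functor from $K$ to this category. Hence $qa=qb$ implies $Ga=Gb$ for objects $a,b$, with no hypothesis on the action.

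Suppose that $(qx_1,\dots,qx_n)$ is a chain. Then the target of $x_i$ and the source of $x_{i+1}$ lie in one orbit. Translating $x_2,\dots,x_n$ in turn therefore makes $(x_1,\dots,x_n)$ a chain, without changing any $qx_i$. So every chain of arrows in the image of $q$ lifts to a chain in $K$.

For $n=2$, this shows that the image $I$ of $q$ is a subcategory of $K/G$. The invariant functor $K\to I$ factors through $q$. By uniqueness, the resulting composite $K/G\to I\hookrightarrow K/G$ is the identity. Thus $I=K/G$, and every simplex of $\Delta(K/G)$ lifts. ∎

## 4. Remarks

Neither remark is used in the proof.

**Condition (R).** This condition of [1] says that $G(xy)=G(xz)$ whenever both composites are defined and $Gy=Gz$. Since $(gx)(hy)=g\bigl(x\,(g^{-1}hy)\bigr)$, it is equivalent to $(Gx)(Gy)=G(xy)$ for all composable $x,y$. So (R) says exactly that $x\mapsto Gx$ is a functor to $\mathcal P$, and the argument of Step 2 then makes $\lambda$ injective on the $1$-skeleton. The converse holds because $q(xy)=q(xz)$. This recovers [1, Proposition 3.3] as well.

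**The Segal condition.** Another natural approach is to use the Grothendieck–Segal characterization of nerves [6] to show that $\Delta(K)/G$ is the nerve of a category. This brings in an outside theorem, and it applies directly only when all the conditions $(\mathrm C_t)$ hold. It does not give (a) for a fixed $t$, since $(\mathrm C_t)$ does not imply $(\mathrm C_{t+1})$; see the family in [1, Example 3.5]. The category $\mathcal P$ exists with no hypothesis, which is why the proof above treats every $t\ge2$ in the same way.
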